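\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}

\newcommand{\A}{\mathbb{A}}
\newcommand{\AF}{\mathbb{AF}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Sinfp}{\Sigma^{\infty}_{+}}
\newcommand{\Sp}{\hat{\Sigma}^{\infty}_{+}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
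\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A formula for $p$-completion for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $p$-completion of a stable map between classifying spaces of compact Lie groups, in closed form, from fusion data and Burnside modules. To do so we construct the characteristic idempotent of an arbitrary saturated fusion system on a discrete $p$-toral group, and we prove a Segal conjecture for these fusion systems at every prime.
\end{abstract}

\section{Introduction}

At a prime $p$, the classifying space of a compact Lie group $G$ depends only on a fusion system. Choose a maximal $p$-toral subgroup $\bS\le G$ and a discrete approximation $S\le \bS$; for finite $G$, both are a Sylow $p$-subgroup. Conjugation in $G$ defines a saturated fusion system $\cF_G$ on $S$, and by \cite{BLO3} there is an equivalence
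\[
BG^\wedge_p\simeq B\cF_G .
\]
Let $H$ be a second compact Lie group, with corresponding subgroups $T\le\bT$. A stable map from $BG$ to $BH$ then gives, after $p$-completion, a stable map from $B\cF_G$ to $B\cF_H$. The aim of this paper is to compute that map algebraically.

For finite groups this was done by Reeh, Schlank and Stapleton \cite{RSS}. In that case the Segal conjecture \cite{Car} and the characteristic idempotents of \cite{Rag1,RS} identify stable maps from $B\cF_G$ to $B\cF_H$ with a module of $p$-adic virtual $(S,T)$-bisets. The main theorem of \cite{RSS} says that a $(G,H)$-biset $X$ completes to
\[
{}_SX_T\times_T({}_TH_T)^{-1}.
\]

In positive dimension the terms of this formula first have to be given a meaning. Gonzalez \cite{Gon} identifies the lack of a characteristic biset as the main obstacle in the study of fusion systems on infinite groups, and works around it by approximating them by finite ones. From these approximations, Barthel, Castellana, Heard and Valenzuela \cite{BCHV} obtain a transfer $C^*(BS;\F_p)\to C^*(B\cF;\F_p)$, by an argument that has to overcome the incompatibility of the finite transfers. We construct the characteristic idempotent directly, with a formula.

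Write $\Sp Y=(\Sinfp Y)^\wedge_p$ and $\{Y,Y'\}=[\Sp Y,\Sp Y']$. We compose stable maps from left to right, as one does bisets. For a finite $p$-group $P$, let $A_p(P,T)$ be the $p$-completed Burnside module of $(P,T)$-bisets with finitely many $T$-orbits, all free. Put
\[
\A(S,T)=\lim_{P\le S\text{ finite}}A_p(P,T),
\]
and let $\AF(\cF_G,\cF_H)\subseteq\A(S,T)$ be the submodule of fusion stable elements (Definition \ref{def:AF}). We show that this submodule is canonically isomorphic to $\{BG,BH\}$, which gives a completion map
\[
\widehat{(-)}\colon[\Sinfp BG,\Sinfp BH]\longrightarrow\{BG,BH\}\cong\AF(\cF_G,\cF_H).
\]

A stable map $f$ between classifying spaces has \emph{marks} $m_f(\alpha,\phi)\in\Z_p$, indexed by homomorphisms $\alpha$ and $\phi$ from a finite $p$-group $K$ to the source and target groups. For a biset, the mark counts the right orbits that are fixed by $K$ and on which $K$ acts through $\phi$. Elements of $\A(S,T)$ are determined by their marks.

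The marks of the completion involve a weight $w(\phi)$, defined for $\phi\colon K\to T$ from the fusion system alone. Consider the $T$-conjugacy classes that are fused to $\phi$. Those whose centralizer in $T$ has less than the largest occurring rank get weight $0$. The others get weights inversely proportional to the number of components of the centralizer, with sum $1$.

Finally, let ${}_Sf_T$ be the restriction of $f$ to $BS$ followed by the Becker--Gottlieb transfer from $BH$ to $B\bT$, and write ${}_TH_T$ for this element when $f$ is the identity of $BH$.

\begin{theorem}\label{intro:main} (Theorem \ref{thm:main})
Let $G$ and $H$ be compact Lie groups. The element ${}_TH_T$ is a unit of $\AF(\cF_H,\cF_H)$, and every stable map $f$ from $BG$ to $BH$ satisfies
\[
\widehat f={}_Sf_T\,({}_TH_T)^{-1}
\qquad\text{and}\qquad
m_{\widehat f}(\alpha,\phi)=w(\phi)\,m_f(\alpha,\phi).
\]
If $f$ comes from a closed $(G,H)$-manifold $X$ with free $H$-action, then
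\[
m_{\widehat X}(\alpha,\phi)=\frac{\chi\bigl(X^{\alpha,\phi}/C_{\bT}(\phi)\bigr)}{\chi\bigl((H/\bT)^{\phi}\bigr)},
\]
where $X^{\alpha,\phi}=\{x\in X\mid\alpha(k)x=x\phi(k)\text{ for all }k\in K\}$.
\end{theorem}

In other words, the first formula makes the diagram
\[
\xymatrix@C=7em{\Sinfp BG\ar[r]^-{f}\ar[d]&\Sinfp BH\ar[d]\\ \Sp B\cF_G\ar[r]^-{{}_Sf_T\,({}_TH_T)^{-1}}&\Sp B\cF_H}
\]
commute, where the vertical maps are $p$-completion. For finite groups this is the theorem of \cite{RSS}. The other two formulas involve no inverse in a Burnside ring.

The proof requires a theory of Burnside modules for fusion systems on infinite groups. We develop it for all saturated fusion systems, so it also covers $p$-compact groups and exotic examples.

\begin{theorem}\label{intro:idem} (Theorem \ref{thm:idem})
Let $\cF$ be a saturated fusion system on a discrete $p$-toral group $S$. There is an idempotent $\omega_\cF\in\A(S,S)$ whose mark at $(\alpha,\phi)$ is $w(\phi)$ if $\phi$ is fused to $\alpha$, and $0$ otherwise.
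\end{theorem}

\begin{theorem}\label{intro:segal} (Corollary \ref{cor:segal})
Let $\cF_1$ and $\cF_2$ be saturated fusion systems on discrete $p$-toral groups $S_1$ and $S_2$. Then
\[
\{B\cF_1,B\cF_2\}\cong\AF(\cF_1,\cF_2).
\]
The elements $\omega_{\cF_1}[Q,\phi]\,\omega_{\cF_2}$ span a dense submodule, where $[Q,\phi]$ is the transitive biset attached to a subgroup $Q\le S_1$ and a homomorphism $\phi\colon Q\to S_2$.
\end{theorem}

For finite $S$, the idempotent is due to Ragnarsson \cite{Rag1}, and its marks were found by Boltje and Danz \cite{BD} and by Reeh \cite{Ree}. Together with \cite{RSS}, those marks would also give the last two formulas of Theorem \ref{intro:main} for finite groups. Our construction adapts the stabilization procedure of \cite[Section 5]{BLO2} and \cite{Ree}. The new ingredient is to count infinite bisets $p$-adically, so that an infinite index becomes $p^\infty=0$.

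The results closest to Theorem \ref{intro:segal} are the density theorems for compact Lie groups of Feshbach \cite{Fes} and Minami \cite{Min}, and the idea of passing to finite subgroups comes from there. Those theorems restrict the source group when $p=2$. Ours has no restriction, but it allows all subgroups $Q\le S_1$, including ones that do not approximate a closed subgroup of a Lie group. It therefore makes no claim about the density of smooth bisets.

We also settle, for compact Lie groups, when $p$-completion preserves the transfer along a subgroup. That it need not do so was observed in \cite{RSS}.

\subsection*{Outline}
Section \ref{sec:prelim} covers discrete $p$-toral groups, Burnside modules, the Segal conjecture with finite source, and fusion systems. Section \ref{sec:fusion} introduces the $p$-adic count and proves Theorems \ref{intro:idem} and \ref{intro:segal}. Section \ref{sec:formula} proves Theorem \ref{intro:main} and works out the example of $SO(3)$. Appendix \ref{sec:transfers} treats transfers.

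\section{Preliminaries}\label{sec:prelim}

Fix a prime $p$. The letters $P$, $K$ and $L$ always denote finite $p$-groups. Homomorphisms of groups are composed from right to left using $\circ$, and $c_g$ is conjugation $x\mapsto gxg^{-1}={}^gx$. We write $\Rep(K,\Gamma)$ for the set of conjugacy classes of homomorphisms $\phi\colon K\to\Gamma$, and $C_\Gamma(\phi)$ for the centralizer of the image of $\phi$.

\subsection{Discrete $p$-toral groups}

A \emph{discrete torus} is a group isomorphic to $(\Z/p^\infty)^r$. A group $S$ is \emph{discrete $p$-toral} if it has a normal discrete torus $S^\circ$ such that $\pi_0S=S/S^\circ$ is a finite $p$-group. Its \emph{order} is the pair $(r,|\pi_0S|)$, and orders are compared lexicographically. Subgroups and quotients of $S$ are discrete $p$-toral, $S$ is an increasing union of finite subgroups, and $\Rep(K,S)$ is finite \cite[Section 1]{BLO3}. The set $\Rep(K,\Gamma)$ is also finite for a compact Lie group $\Gamma$.

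If $Q$ is isomorphic to a subgroup of $S$, put
\[
(S:Q)=\begin{cases}|\pi_0S|/|\pi_0Q|&\text{if $Q$ and $S$ have the same rank,}\\0&\text{otherwise.}\end{cases}
\]
This is the index of any copy of $Q$ in $S$, with an infinite index read as $0$. It is multiplicative in chains of subgroups.

When $K$ acts on an abelian group $D$, let $\nu_K(x)=\sum_{k\in K}kx$ be the norm. Then
\begin{equation}\label{eq:norm}
|K|\,D^K\subseteq\nu_K(D)\subseteq D^K,
\end{equation}
and $\nu_K(D)$ is divisible if $D$ is.

A compact Lie group $\bS$ is \emph{$p$-toral} if its identity component $\bS^\circ$ is a torus and $\pi_0\bS$ is a $p$-group. A \emph{discrete approximation} is a subgroup $S$ such that $S\bS^\circ=\bS$ and $S\cap\bS^\circ$ is the $p$-power torsion of $\bS^\circ$. It is dense, and $BS\to B\bS$ is a mod $p$ homology equivalence (see \cite[Section 9]{BLO3}). We use this to identify $\Sp BS$ with $\Sp B\bS$. The next lemma is standard.

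\begin{lemma}\label{lem:approx}
The map $\Rep(K,S)\to\Rep(K,\bS)$ is bijective. For $\phi\colon K\to S$, the group $C_S(\phi)$ is a discrete approximation of $C_\bS(\phi)$.
\end{lemma}
\begin{proof}
The set $\bS/S$ is a torsor under the uniquely $p$-divisible group $D=\bS^\circ/S^\circ$, and $\bS$ acts on it affinely. Let $K$ act through $\phi\colon K\to\bS$. It fixes the barycentre of any orbit, so $\phi$ is conjugate into $S$. The fixed set is a torsor under $D^K=\nu_K(D)$, so $\nu_K(\bS^\circ)=C_\bS(\phi)^\circ$ acts transitively on it.

Hence if $\phi$ and $c_g^{-1}\circ\phi$ both land in $S$, then $g\in C_\bS(\phi)^\circ S$. This proves injectivity. Applied to $g\in C_\bS(\phi)$, it gives $C_\bS(\phi)=C_\bS(\phi)^\circ C_S(\phi)$. Finally, $S\cap C_\bS(\phi)^\circ$ is the $p$-power torsion of $C_\bS(\phi)^\circ$.
\end{proof}

\subsection{Burnside modules}

In this subsection and the next, $\Gamma$ and $\Lambda$ denote groups that are either compact Lie or discrete $p$-toral.

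\begin{definition}
Let $A_p(P,\Gamma)$ be the tensor product of $\Z_p$ with the Grothendieck group of $(P,\Gamma)$-bisets $X$ on which $\Gamma$ acts freely with finitely many orbits.
\end{definition}

This module is free of finite rank. A basis is given by the bisets $[K,\phi]=P\times_K^\phi\Gamma$, one for each conjugacy class of pairs $K\le P$, $\phi\colon K\to\Gamma$.

A $K$-fixed point $x\Gamma$ of $X/\Gamma$ has a \emph{type} $\phi\in\Rep(K,\Gamma)$, defined by $kx=x\phi(k)$. The \emph{mark} $m_X(K,\phi)$ is the number of $K$-fixed points of type $\phi$. Equivalently, it is the coefficient of $[K,\phi]$ in the restriction $X|_K$. Marks extend linearly to $A_p(P,\Gamma)$.

Let $N_\phi\le N_P(K)$ be the stabilizer of the class of $\phi$ under precomposition. At $K$, the mark of $[K,\phi]$ is $|N_\phi/K|$ on the $N_P(K)$-orbit of $\phi$ and is zero on other classes. Its marks vanish at all subgroups that are not conjugate into $K$.

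\begin{lemma}\label{lem:mobius}
Let $\mu$ be the M\"obius function of the subgroup lattice of $P$. The coefficient of $[K,\phi]$ in $x\in A_p(P,\Gamma)$ is
\[
\frac1{|N_\phi/K|}\sum_{K\le L\le P}\mu(K,L)\sum_{\substack{\psi\in\Rep(L,\Gamma)\\ \psi|_K\sim\phi}}m_x(L,\psi).
\]
In particular:
\begin{itemize}
\item[(a)] If all marks of $x$ are divisible by $p^N|P|$, then $x\in p^NA_p(P,\Gamma)$. Thus marks determine $x$ and detect $p$-adic convergence.
\item[(b)] If the marks of $x$ vanish at all $L>K$, then $|N_\phi/K|$ divides $m_x(K,\phi)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a biset $X$, the inner sum counts the $L$-fixed points of $X/\Gamma$ whose type under $K$ is $\phi$. By M\"obius inversion, the double sum counts the points of type $\phi$ with stabilizer exactly $K$. Each copy of $[K,\phi]$ contains $|N_\phi/K|$ such points, and the other basis elements contain none.
\end{proof}

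The Burnside ring $A_p(P,e)$ acts on $A_p(P,\Gamma)$ by cartesian product, and
\[
m_{u\times x}(K,\phi)=|u^K|\,m_x(K,\phi).
\]
The numbers $|u^K|$ are all congruent modulo $p$. If one of them is a unit, then $u^{(p-1)p^n}\to1$, so $u$ is a unit.

\subsection{Spectra}

The \emph{Segal map} $A_p(P,\Gamma)\to\{BP,B\Gamma\}$ sends $[K,\phi]$ to the transfer from $BP$ to $BK$ followed by $B\phi$. It is natural in $\Gamma$ and compatible with restriction and induction in $P$. We use the following form of the Segal conjecture.

\begin{theorem}[\cite{Car}, \cite{MSZ}; see also \cite{Rag2}]\label{thm:msz}
If $\Gamma$ is a compact Lie group, the Segal map is an isomorphism. Moreover, the function spectrum $F(\Sp BP,\Sp B\Gamma)$ is the $p$-completion of a finite wedge of suspension spectra of classifying spaces of compact Lie groups. In particular, its homotopy groups are finitely generated over $\Z_p$.
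\end{theorem}

For a discrete $p$-toral group $S$, let $\A(S,\Gamma)$ be the limit of the modules $A_p(P,\Gamma)$ over the finite subgroups $P\le S$. It is compact in the limit topology.

\begin{proposition}\label{prop:segalS}
The Segal maps induce an isomorphism $\A(S,\Gamma)\cong\{BS,B\Gamma\}$.
\end{proposition}
\begin{proof}
We first extend Theorem \ref{thm:msz} to discrete $p$-toral $\Gamma$. Such a group need not approximate a Lie group, but we claim that it is a retract of one that does.

Write $\pi=\pi_0\Gamma$ and $\Gamma^\circ=M\otimes\Z/p^\infty$ for a $\Z_p[\pi]$-lattice $M$. Choose a $\Z_p[\pi]$-lattice $M'$ with $\Q_p\otimes(M\oplus M')\cong\Q_p[\pi]^k$. Then $M''=(M\oplus M')\cap\Z[1/p][\pi]^k$ is a $\Z[\pi]$-lattice with $\Z_p\otimes M''=M\oplus M'$. The group
\[
\Gamma'=(M'\otimes\Z/p^\infty)\rtimes\Gamma
\]
retracts onto $\Gamma$ and is an extension of $\pi$ by $M''\otimes\Z/p^\infty$. Pushing out along $M''\otimes\Z/p^\infty\to M''\otimes\mathbb R/\Z$ gives a $p$-toral Lie group with discrete approximation $\Gamma'$.

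By Lemma \ref{lem:approx}, the Segal map for $\Gamma'$ is an isomorphism, and the homotopy groups of the function spectrum are finitely generated over $\Z_p$. Both properties pass to the retract $\Gamma$.

Now write $S$ as an increasing union of finite groups $S_n$ and apply the Milnor sequence. The $\lim^1$ term vanishes because it comes from a tower of finitely generated $\Z_p$-modules.
\end{proof}

From now on we identify the two sides. In particular, elements of the modules $\A(S,\Gamma)$ can be composed.

\begin{definition}
Let $f\in\{B\Lambda,B\Gamma\}$, $\alpha\colon K\to\Lambda$ and $\phi\colon K\to\Gamma$. The \emph{mark} $m_f(\alpha,\phi)$ is the coefficient of $[K,\phi]$ in $\alpha^*f\in A_p(K,\Gamma)$.
\end{definition}

The mark vanishes unless $\phi=\phi'\circ\alpha$ for some $\phi'\colon\alpha(K)\to\Gamma$, and then it equals $m_f(\alpha(K),\phi')$. So it is enough to know marks at subgroups. By Lemma \ref{lem:mobius}, marks determine an element of $\A(S,\Gamma)$, and a sequence converges exactly when its marks do.

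Marks compose like matrices:
\begin{equation}\label{eq:comp}
m_{fg}(\alpha,\psi)=\sum_{\phi\in\Rep(K,\Gamma)}m_f(\alpha,\phi)\,m_g(\phi,\psi).
\end{equation}
Indeed, $\alpha^*f$ is $\sum_\phi m_f(\alpha,\phi)[K,\phi]$ plus terms induced from proper subgroups of $K$. Composing with $g$ turns $[K,\phi]$ into $\phi^*g$, and turns induced terms into induced terms. These last do not contribute to the coefficient of $[K,\psi]$. In particular, composition is continuous on the modules $\A(S,\Gamma)$.

\subsection{Fusion systems}\label{sec:fs}

A \emph{fusion system} $\cF$ on a discrete $p$-toral group $S$ is a category whose objects are the subgroups of $S$ and whose morphisms are injective homomorphisms. It contains the conjugations in $S$, and each morphism is an isomorphism in $\cF$ followed by an inclusion. A subgroup is \emph{fully centralized}, or \emph{fully normalized}, if the order of its centralizer, or normalizer, is maximal in its isomorphism class in $\cF$. Every class contains subgroups of both kinds.

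Following \cite{BLO3}, $\cF$ is \emph{saturated} if:
\begin{itemize}
\item[(I)] A fully normalized subgroup $Q$ is fully centralized, $\Out_\cF(Q)$ is finite, and $\Out_S(Q)$ is a Sylow $p$-subgroup of it.
\item[(II)] If $\rho\in\cF(Q,S)$ has fully centralized image, then $\rho$ extends in $\cF$ to the group of those $g\in N_S(Q)$ with $\rho\circ c_g\circ\rho^{-1}\in\Aut_S(\rho(Q))$.
\item[(III)] A homomorphism defined on an increasing union of subgroups lies in $\cF$ if its restriction to each of them does.
\end{itemize}

We need one further fact.

\begin{lemma}\label{lem:large}
Let $\cF$ be saturated. If the finite subgroup $P\le S$ is large enough, then every $\phi\in\cF(P,S)$ extends to an element of $\Aut_\cF(S)$.
\end{lemma}
\begin{proof}
Let $n$ be the exponent of $\pi_0S$. Let $I\le S^\circ$ be the subgroup fixed by all elements of the finite group $\Aut_\cF(S^\circ)$ that fix $g^n$ for every $g\in P$. By \cite[Proposition 3.3]{BLO3}, $\phi$ extends in $\cF$ to $P^\bullet=PI^\circ$. For large $P$ we have $I=S^\circ$ and $P^\bullet=S$. An injective endomorphism of $S$ is an automorphism.
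\end{proof}

A saturated fusion system has a unique centric linking system \cite{LL}, whose $p$-completed nerve is the classifying space $B\cF$. By \cite[Theorem 2]{Gon}, the canonical map $BS\to B\cF$ identifies $H^*(B\cF;\F_p)$ with the \emph{stable} classes in $H^*(BS;\F_p)$. These are the classes $z$ with $\rho^*z=z|_Q$ for all $\rho\in\cF(Q,S)$.

Let $H$ be a compact Lie group, $\bT\le H$ a maximal $p$-toral subgroup, and $T\le\bT$ a discrete approximation. Then $\chi(H/\bT)$ is prime to $p$, and the homomorphisms between subgroups of $T$ given by conjugation in $H$ form a saturated fusion system $\cF_H$ \cite[Section 9]{BLO3}.

\section{Burnside modules for fusion systems}\label{sec:fusion}

Throughout this section $S$ and $U$ are discrete $p$-toral groups.

\subsection{Counting infinite bisets}

Let $C$ be a discrete $p$-toral group and $Y$ a $C$-set with finitely many orbits. Write $\#Y$ for the number of points that lie in finite orbits. Equivalently, $\#Y=|Y^{C^\circ}|$.

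\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(a)] The number $\#Y$ is unchanged if $C$ is replaced by a subgroup $C'$ that still has finitely many orbits.
\item[(b)] Let $C_n$ be an increasing sequence of finite groups with union $C$, and $Y_n$ an increasing sequence of finite $C_n$-sets with union $Y$. Then $|Y_n|\to\#Y$ in $\Z_p$.
\end{itemize}
\end{lemma}
\begin{proof}
There are finitely many $C^\circ$-orbits. Each is a copy of a divisible quotient of $C^\circ$, so it is a point or is infinite. In (a), the image of $C'^\circ$ in such a quotient has finite index and is therefore everything. Thus $C'^\circ$ and $C^\circ$ have the same orbits. In (b), the $(C_n\cap C^\circ)$-orbits inside a given infinite $C^\circ$-orbit all have the same size, a power of $p$ that tends to infinity with $n$.
\end{proof}

Let $Q\le S$ be any subgroup and $\phi\colon Q\to U$ a homomorphism. For $\alpha\colon K\to S$ and $\theta\colon K\to U$, put
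\[
Y(\alpha,\theta)=\{sQ\in(S/Q)^{\alpha}\mid\phi\circ c_s^{-1}\circ\alpha\sim\theta\}.
\]
This is the set of $K$-fixed $U$-orbits of type $\theta$ in the biset $S\times_Q^\phi U$. It is a $C_S(\alpha)$-set. It has one orbit, of the form $C_S(\beta)/C_Q(\beta)$, for each $\beta\in\Rep(K,Q)$ such that $\beta$ is $S$-conjugate to $\alpha$ and $\phi\circ\beta\sim\theta$. Hence there are finitely many orbits, and
\[
\#Y(\alpha,\theta)=\sum_\beta\,(C_S(\beta):C_Q(\beta)).
\]

\begin{proposition}\label{prop:biset}
There is an element $[Q,\phi]_S\in\A(S,U)$ with marks $\#Y(\alpha,\theta)$. It has the following properties.
\begin{itemize}
\item[(a)] If $R\le S$ and $RQ=S$, then $[Q,\phi]_S|_R=[Q\cap R,\phi]_R$.
\item[(b)] If $Q\le R\le S$, with $R$ of finite index, and $P\le S$, then
\[
[Q,\phi]_S|_P=\sum_{PsR\in P\backslash S/R}\ind_{P\cap{}^sR}^P\bigl([{}^sQ,\phi\circ c_s^{-1}]_{{}^sR}|_{P\cap{}^sR}\bigr).
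\]
\end{itemize}
\end{proposition}
\begin{proof}
Write $S$ as an increasing union of finite groups $S_n$. For $P\le S_n$, the restriction of $[Q\cap S_n,\phi]_{S_n}$ to $P$ has marks $|Y(\alpha,\theta)\cap S_nQ/Q|$. These converge to $\#Y(\alpha,\theta)$ by Lemma \ref{lem:count}(b). So the restrictions converge in $A_p(P,U)$, and their limits are compatible as $P$ varies.

In (a), the bijection $R/(Q\cap R)\to S/Q$ preserves types, and Lemma \ref{lem:count}(a) applies. Part (b) is the limit of the double coset formulas for $Q\cap S_n\le R\cap S_n\le S_n$.
\end{proof}

For an injection $\rho\colon Q\to S$ we obtain a \emph{transfer}
\[
\tr_\rho=[\rho(Q),\rho^{-1}]_S\in\A(S,Q).
\]
We reserve $\iota$ for inclusions. By \eqref{eq:comp}, any stable map $x$ with target $BS$ satisfies
\begin{equation}\label{eq:tr}
m_{x\tr_\rho}(\alpha,\beta)=m_x(\alpha,\rho\circ\beta)\,(C_S(\rho\circ\beta):C_Q(\beta)).
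\end{equation}

\subsection{The characteristic idempotent}

Let $\cF$ be a saturated fusion system on $S$. For $\phi\colon K\to S$, let $\phi^\cF\subseteq\Rep(K,S)$ be the finite set of classes of the maps $\rho\circ\phi$ with $\rho\in\cF(\phi(K),S)$. Choose $\phi_0\in\phi^\cF$ with fully centralized image. By (II), $C_S(\phi)$ embeds in $C_S(\phi_0)$, so we may define
\[
d(\phi)=(C_S(\phi_0):C_S(\phi)),\qquad w(\phi)=\frac{d(\phi)}{\sum_{\psi\in\phi^\cF}d(\psi)}.
\]
These do not depend on $\phi_0$, and $w$ is the weight described in the introduction. For $Q\le S$, $\rho\in\cF(Q,S)$ and $\beta\colon K\to Q$, multiplicativity of the index gives
\begin{equation}\label{eq:d}
d(\rho\circ\beta)\,(C_S(\rho\circ\beta):C_Q(\beta))=d(\beta)\,(C_S(\beta):C_Q(\beta)).
\end{equation}

\begin{theorem}\label{thm:idem}
There is a unique element $\omega_\cF\in\A(S,S)$ with
\[
m_{\omega_\cF}(\alpha,\phi)=\begin{cases}w(\phi)&\text{if }\phi\in\alpha^\cF,\\0&\text{otherwise.}\end{cases}
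\]
It is idempotent.
\end{theorem}
\begin{proof}
Uniqueness holds because marks determine elements. Idempotence follows from \eqref{eq:comp}, since $w$ sums to $1$ on each $\alpha^\cF$. For existence it suffices to realize these marks in $A_p(P,S)$ for every $P$ as in Lemma \ref{lem:large}. The resulting elements are automatically compatible.

We consider only linear combinations $x$ of elements $[L,\psi]$ with $\psi\in\cF(L,S)$. For these, $m_x(K,\phi)=0$ unless $\phi\in\cF(K,S)$. Call $x$ \emph{balanced at $K\le P$} if $m_x(K,-)$ is a constant multiple of $d$ on $\cF(K,S)$. This depends only on the conjugacy class of $K$ in $P$. We first build an $x$ that is balanced at every subgroup.

Start with $x=\sum_\phi[P,\phi]$, summed over the $S$-conjugacy classes in $\cF(P,S)$. By Lemma \ref{lem:large}, $\Out_\cF(S)$ permutes these classes transitively. So $d=1$ on all of them, and $x$ is balanced at $P$. By (I), the number of classes is prime to $p$.

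Suppose that $x$ is balanced at all subgroups of order greater than $|K|$, where $K<P$. By (I) and Sylow's theorem, there is a $\phi_0\in\cF(K,S)$ with fully normalized image such that
\[
\phi_0\circ\Aut_P(K)\circ\phi_0^{-1}\le\Aut_S(\phi_0(K)).
\]
For $\phi\in\cF(K,S)$ put
\[
\delta(\phi)=d(\phi)\,m_x(K,\phi_0)-m_x(K,\phi).
\]
We claim that $|N_\phi/K|$ divides $\delta(\phi)$. Let
\[
Q=\{s\in N_S(\phi(K))\mid\phi^{-1}\circ c_s\circ\phi\in\Aut_P(K)\}.
\]
This group contains $\phi(K)$ and $C_S(\phi)$. By (II), $\phi_0\circ\phi^{-1}$ extends to some $\rho\in\cF(Q,S)$. Consider
\[
y=x\tr_\rho-x\tr_\iota\in A_p(P,Q).
\]
By \eqref{eq:tr} and \eqref{eq:d}, the marks of $y$ vanish at every subgroup at which $x$ is balanced, hence at every $L>K$. By \eqref{eq:tr} again, $m_y(K,\phi)=\delta(\phi)$. The choice of $Q$ ensures that $N_\phi$ is the same whether $\phi$ is taken up to conjugacy in $Q$ or in $S$. The claim now follows from Lemma \ref{lem:mobius}(b).

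The function $\delta$ is constant on $N_P(K)$-orbits of $S$-conjugacy classes, and $\delta(\phi_0)=0$. Replace $x$ by
\[
x+\sum_\phi\frac{\delta(\phi)}{|N_\phi/K|}\,[K,\phi],
\]
with one term for each orbit. The new element is balanced at $K$. Its marks at subgroups of order at least $|K|$ that are not conjugate to $K$ have not changed. Working down through the conjugacy classes of subgroups, we reach an $x$ that is balanced everywhere and has the original marks at $P$.

Let $u=x/S\in A_p(P,e)$, so that $|u^K|=\sum_\phi m_x(K,\phi)$. We saw that $|u^P|$ is prime to $p$, so $u$ is a unit. The element $u^{-1}\times x$ is balanced everywhere, and its marks at each $K$ sum to $1$. They are therefore the weights $w(\phi)$.
\end{proof}

\begin{definition}\label{def:AF}
Let $\cF_1$ and $\cF_2$ be saturated fusion systems on $S_1$ and $S_2$. An element $x\in\A(S_1,S_2)$ is \emph{left stable} if $\rho^*x=x|_Q$ for all $\rho\in\cF_1(Q,S_1)$. It is \emph{right stable} if $x\tr_\rho=x\tr_\iota$ for all $\rho\in\cF_2(Q,S_2)$. We write $\AF(\cF_1,\cF_2)$ for the module of elements with both properties.
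\end{definition}

\begin{proposition}\label{prop:stable}
\begin{itemize}
\item[(a)] The element $x$ is left stable if and only if $\omega_{\cF_1}x=x$, and right stable if and only if $x\,\omega_{\cF_2}=x$. Thus
\[
\AF(\cF_1,\cF_2)=\omega_{\cF_1}\A(S_1,S_2)\,\omega_{\cF_2}.
\]
\item[(b)] The idempotent $\omega_\cF$ is the only non-zero idempotent of $\AF(\cF,\cF)$ whose marks vanish unless $\phi\in\alpha^\cF$. It determines $\cF$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{eq:comp}, $\omega_{\cF_1}x=x$ means that $m_x(\alpha,\phi)$ depends on $\alpha$ only through $\alpha^{\cF_1}$. This is left stability.

Likewise, $x\,\omega_{\cF_2}=x$ means that $m_x(\alpha,-)$ is a multiple of $d$ on each $\phi^{\cF_2}$. This implies right stability by \eqref{eq:tr} and \eqref{eq:d}. Conversely, let $x$ be right stable. Take $Q=\phi(K)C_{S_2}(\phi)$, and use (II) to choose $\rho\in\cF_2(Q,S_2)$ with $\rho\circ\phi=\phi_0$. Then \eqref{eq:tr} gives $m_x(\alpha,\phi)=d(\phi)\,m_x(\alpha,\phi_0)$.

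An idempotent $x$ as in (b) has marks $c(\alpha)w(\phi)$ for $\phi\in\alpha^\cF$, with $c$ constant on $\alpha^\cF$ and $c(\alpha)\in\{0,1\}$. The numbers $c(\alpha)$ count fixed points of $x/S$, so they are all congruent modulo $p$. Hence they all equal $1$.

Finally, a map $\phi\colon K\to S$ on a finite subgroup lies in $\cF$ exactly when $\phi^*\omega_\cF=\omega_\cF|_K$. By (III), these maps determine $\cF$.
\end{proof}

Let $E_\cF$ be the summand of $\Sp BS$ split off by $\omega_\cF$. It comes with maps
\[
t\colon E_\cF\to\Sp BS,\qquad r\colon\Sp BS\to E_\cF
\]
such that $tr=1$ and $rt=\omega_\cF$.

\begin{proposition}\label{prop:spectrum}
The composite $E_\cF\xrightarrow{t}\Sp BS\to\Sp B\cF$ is an equivalence.
\end{proposition}
\begin{proof}
Both spectra are connective and $p$-complete. By the theorem of Gonzalez quoted in Section \ref{sec:fs}, it suffices to show that $\omega_\cF^*$ is a projection of $H^*(BS;\F_p)$ onto the stable classes. Its image consists of stable classes, since $\omega_\cF$ is left stable.

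Let $z$ be stable and let $P\le S$. By Lemma \ref{lem:mobius}, $\omega_\cF|_P=\sum c_i[K_i,\phi_i]$ with every $\phi_i$ in $\cF$. Therefore
\[
(\omega_\cF^*z)|_P=\sum c_i\,|P:K_i|\;z|_P=z|_P,
\]
because $\sum c_i|P:K_i|$ is the mark of $\omega_\cF$ at the trivial group, which is $1$. Since $H^*(BS;\F_p)=\lim_PH^*(BP;\F_p)$, we get $\omega_\cF^*z=z$.
\end{proof}

Accordingly we write $\Sp B\cF$ for $E_\cF$. Section \ref{sec:formula} uses only this summand, so it does not depend on \cite{Gon}.

\subsection{Density of the bisets}

We now show that $\A(S,U)$ is topologically spanned by the elements $[Q,\phi]_S$. Put $V=S^\circ$ and fix a discrete torus $V'\le V$ that is normal in $S$. A bar denotes the image in $\bar S=S/V'$. Let $V_k\le V$ be the preimage of the $p^k$-torsion $\bar V[p^k]$.

\begin{lemma}\label{lem:irred}
Suppose that $\bar V$ has no $S$-invariant subtori other than $0$ and $\bar V$. Then there is a $c$ such that, for all $j\ge c$, every $S$-invariant subgroup of $\bar V$ with an element of order $p^j$ contains $\bar V[p^{j-c}]$.
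\end{lemma}
\begin{proof}
Let $\pi=\pi_0S$ and write $\bar V=(\Q_p\otimes M)/M$ for a $\Z_p[\pi]$-lattice $M$. The module $\Q_p\otimes M$ is irreducible. So for each $v\in M\setminus pM$ there is a $c$ with $\Z_p[\pi]v\supseteq p^cM$. By Nakayama's lemma, the same $c$ works on all of $v+p^{c+1}M$. As $M\setminus pM$ is compact, one $c$ works everywhere. The elements of order $p^j$ in $\bar V$ are the classes of the $p^{-j}v$, and the result follows.
\end{proof}

The next lemma says that a biset whose stabilizer is large in the direction of $\bar V$ can be extended in that direction.

\begin{lemma}\label{lem:extend}
Let $P\le S$. For all sufficiently large $k$ the following holds. Given $Q\le S$ with $QV'\ge PV_k$ and $\phi\colon Q\to U$, there are $\tilde Q\le PV$ and $\tilde\phi\colon\tilde Q\to U$ with
\[
[\tilde Q,\tilde\phi]_{PV}|_P=[Q,\phi]_{QV'}|_P.
\]
\end{lemma}
\begin{proof}
Let $\Gamma=S\times U$, let $q\colon\Gamma\to\bar S$ be the projection, and let $\Delta\le\Gamma$ be the graph of $\phi$. Put
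\[
\Delta'=\Delta\cap\ker q,\qquad B=N_\Gamma(\Delta')/\Delta'.
\]
Then $q$ induces a map $q\colon B\to\bar S$ that sends $\Delta/\Delta'$ isomorphically onto $\bar Q$. Restricting the inverse gives a homomorphism $s\colon\bar P\,\bar V[p^k]\to B$ for which $q\circ s$ is the inclusion.

We first bound the exponent of $\pi_0B$ independently of $Q$ and $\phi$. Let $\gamma=|\pi_0\Gamma|$. The image $\kappa$ of $\Delta'$ in $\pi_0\Gamma$ acts on the discrete torus $D=\Gamma^\circ/(\Gamma^\circ\cap\Delta')$, and the image of $\Gamma^\circ\cap N_\Gamma(\Delta')$ in $B$ is $D^\kappa$. So the $\gamma$-th power of any element of $B$ lies in $D^\kappa$. By \eqref{eq:norm}, its $\gamma^2$-th power lies in $\nu_\kappa(D)\le B^\circ$.

Write $\gamma^2=p^b$ and $j=k-b$. Then $s$ maps $\bar V[p^j]$ into $B^\circ$. Let $\bar P$ act on $B^\circ$ by conjugation through $s$, and hence on the torsion-free module $M=\Hom(\bar V,B^\circ)$. Since $\bar V$ and $B^\circ$ are divisible,
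\[
\Hom(\bar V[p^j],B^\circ)=M/p^jM.
\]
Choose $f\in M$ that agrees with $s$ on $\bar V[p^j]$. It is $\bar P$-invariant modulo $p^jM$, so $\nu_{\bar P}(f)=|\bar P|f+p^jf'$ for some $f'\in M$.

Put $p^l=p^j/|\bar P|$, and take $k$ so large that $l\ge1$ and $\bar P\cap\bar V\le\bar V[p^l]$. The map $F=f+p^lf'$ is $\bar P$-invariant, because $|\bar P|F$ is, and it agrees with $s$ on $\bar V[p^l]$. Hence
\[
\tilde s\colon\bar P\bar V\to B,\qquad\tilde s(gv)=s(g)F(v),
\]
is a well-defined homomorphism. The endomorphism $q\circ F$ of $\bar V$ is the identity on $\bar V[p]$, so it is an automorphism. Thus $q\circ\tilde s$ is an automorphism of $\bar P\bar V$ that is the identity on $\bar P$.

Let $\tilde\Delta\le N_\Gamma(\Delta')$ be the preimage of the image of $\tilde s$. Then
\[
q(\tilde\Delta)=\bar P\bar V,\qquad\tilde\Delta\cap q^{-1}(\bar P)=\Delta\cap q^{-1}(\bar P).
\]
The second equality shows that $\tilde\Delta$ meets $1\times U$ trivially. So $\tilde\Delta$ is the graph of some $\tilde\phi\colon\tilde Q\to U$. We have $\tilde QV'=PV$ and $\tilde Q\cap PV'=Q\cap PV'$, and $\tilde\phi=\phi$ on this intersection. By Proposition \ref{prop:biset}(a), both $[\tilde Q,\tilde\phi]_{PV}$ and $[Q,\phi]_{QV'}$ restrict on $PV'$ to $[Q\cap PV',\phi]_{PV'}$.
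\end{proof}

\begin{theorem}\label{thm:dense}
For each $P\le S$, the image of $\A(S,U)$ in $A_p(P,U)$ is the $\Z_p$-span $M(S,P)$ of the elements $[Q,\phi]_S|_P$. In particular, the $[Q,\phi]_S$ span a dense submodule of $\A(S,U)$.
\end{theorem}
\begin{proof}
We use induction on the order of $S$, the finite case being trivial. So assume that $V\ne1$. Enlarging $P$, we may assume that $PV=S$. Submodules of $A_p(P,U)$ are closed, so it suffices to fix $N$ and show that the image lies in
\[
M'=M(S,P)+p^NA_p(P,U).
\]

Choose $V'$ maximal among the proper subtori of $V$ that are normal in $S$. Lemma \ref{lem:irred} applies and gives a constant $c$. Write $|P|=p^e$ and put $a=N+2e$.

The groups $R_m=PV_m$ exhaust $S$ and have smaller rank. By induction, the image of $\A(S,U)$ lies in $M(R_m,P)$ for every $m$. It is therefore enough to prove, for one large $m$, that
\[
[Q,\phi]_{R_m}|_P\in M'\quad\text{for all }Q\le R_m\text{ and }\phi\colon Q\to U.
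\]
We assume that $m\ge a+c$ and $P\cap V\le V_{m-a-c}$. Finitely many further lower bounds on $m$, independent of $(Q,\phi)$, will appear below.

\smallskip
\emph{Case 1: $QV\ne S$.} Put $S'=QV$, $P'=P\cap S'$ and $R'_m=P'V_m$. Then $S'=P'V$ and $Q\le R'_m$. Proposition \ref{prop:biset}(b), with a single double coset, gives
\[
[Q,\phi]_{R_m}|_P=\ind_{P'}^P\bigl([Q,\phi]_{R'_m}|_{P'}\bigr)\quad\text{and}\quad\ind_{P'}^PM(S',P')\subseteq M(S,P).
\]
The images of the compact groups $\A(R'_m,U)$ in the finite group $A_p(P',U)/p^N$ decrease with $m$. By compactness, their intersection is the image of $\lim_m\A(R'_m,U)=\A(S',U)$. By induction this is the image of $M(S',P')$. So the claim holds for large $m$, and there are only finitely many possible $S'$.

\smallskip
\emph{Case 2: $QV=S$ and $Q\cap V\le V_{m-a}$.} We show that
\begin{equation}\label{eq:case2}
[Q,\phi]_{R_m}|_P\equiv\epsilon\,[Q,\phi]_S|_P\pmod{p^N}
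\end{equation}
for some $\epsilon\in\{0,1\}$. By Lemma \ref{lem:mobius}(a), it suffices to compare marks modulo $p^a$.

The set $E=S/QV_{m-a}$ is a torsor under the discrete torus $D=V/V_{m-a}$, and $P$ acts on it affinely. Since $R_m=QV_m$, the fibres of $E\to S/R_m$ are the orbits of $D[p^a]$.

There is a point $z\in E$ with $p^e(gz-z)=0$ for all $g\in P$. To find it, take any $z_0\in E$ and choose $u\in D$ with $p^eu=\sum_{g\in P}(gz_0-z_0)$; then $z=z_0+u$ works. Let $\epsilon=1$ if $z$ lies over the base point of $S/R_m$, and let $\epsilon=0$ otherwise. Now fix $K\le P$.

Suppose first that $D^K$ is finite. Then the divisible group $\nu_K(D)$ is zero, so $p^eD^K=0$ by \eqref{eq:norm}. If $z+v$ is fixed by $K$, then $p^ev\in D^K$, and hence $v\in D[p^{2e}]\le D[p^a]$. Thus all of $(S/Q)^K$ lies over the image of $z$ in $S/R_m$. It follows that $(R_m/Q)^K$ equals $(S/Q)^K$ if $\epsilon=1$ and is empty if $\epsilon=0$. By Lemma \ref{lem:count}(a), the two sides of \eqref{eq:case2} have equal marks at $K$.

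Suppose instead that $D^K$ is infinite. The discrete torus $Z=\nu_K(V)$ centralizes $K$, and by \eqref{eq:norm} its image in $D$ is a non-zero discrete torus. So $Z$ has no fixed point on $S/Q$, and the marks of $[Q,\phi]_S$ at $K$ vanish. Moreover, $Z\cap V_m$ acts on $E$ through a subgroup of $D$ of order at least $p^a$. Hence every finite $C_{R_m}(K)$-orbit in $(R_m/Q)^K$ has size divisible by $p^a$, and so do the marks of $[Q,\phi]_{R_m}$ at $K$. This proves \eqref{eq:case2}.

\smallskip
\emph{Case 3: $QV=S$ and $Q\cap V\not\le V_{m-a}$.} The subgroup $Q\cap V$ is normal in $S$. By Lemma \ref{lem:irred}, $QV'\ge V_k$ for $k=m-a-c$.

Apply Proposition \ref{prop:biset}(b) to $Q\le QV'\le R_m$. It expresses $[Q,\phi]_{R_m}|_P$ as a sum of terms
\[
\ind_{P'}^P\bigl([Q',\phi']_{Q'V'}|_{P'}\bigr),\qquad P'=P\cap Q'V',
\]
with $Q'$ conjugate to $Q$. Here $Q'V'\ge P'V_k$. If $m$ is large, Lemma \ref{lem:extend} applies to every subgroup $P'$ of $P$, and rewrites such a term as
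\[
\ind_{P'}^P\bigl([\tilde Q,\tilde\phi]_{P'V}|_{P'}\bigr).
\]
Since $P\cap V\le V_k$, we have $P\cap V\le P'$ and therefore $P\cap P'V=P'$. By Proposition \ref{prop:biset}(b), the term equals $[\tilde Q,\tilde\phi]_S|_P$, which lies in $M(S,P)$.
\end{proof}

\begin{corollary}\label{cor:segal}
For saturated fusion systems $\cF_1$ and $\cF_2$ on discrete $p$-toral groups $S_1$ and $S_2$, the assignment $f\mapsto rft$ is an isomorphism
\[
\{B\cF_1,B\cF_2\}\cong\AF(\cF_1,\cF_2)
\]
that respects composition. The elements $\omega_{\cF_1}[Q,\phi]_{S_1}\omega_{\cF_2}$ span a dense submodule.
\end{corollary}
\begin{proof}
The isomorphism follows from Propositions \ref{prop:segalS}, \ref{prop:stable} and \ref{prop:spectrum}. Density follows from Theorem \ref{thm:dense} and the continuity of composition.
\end{proof}

\section{A formula for the $p$-completion functor}\label{sec:formula}

Let $G$ and $H$ be compact Lie groups, with subgroups $S\le\bS\le G$ and $T\le\bT\le H$ as in the introduction. Write $\omega_G$ and $\omega_H$ for the idempotents of $\cF_G$ and $\cF_H$. Unless decorated, $d$ and $w$ refer to $\cF_H$.

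\subsection{The marks of a manifold}

Let $X$ be a closed smooth manifold with a left $G$-action and a commuting free right $H$-action. It defines a stable map
\[
\Sinfp BG\longrightarrow\Sinfp(EG\times_GX/H)\longrightarrow\Sinfp BH,
\]
where the first arrow is the Becker--Gottlieb transfer \cite{BG} and the second classifies the principal $H$-bundle $EG\times_GX$. We denote its $p$-completion by $X$ as well.

\begin{lemma}\label{lem:manifold}
For $\alpha\colon K\to G$ and $\phi\colon K\to H$,
\[
m_X(\alpha,\phi)=\chi\bigl(X^{\alpha,\phi}/C_H(\phi)\bigr).
\]
\end{lemma}
\begin{proof}
The transfer commutes with pullback, so $\alpha^*X$ is the map defined by $X$ as a $(K,H)$-manifold. Triangulate $X/H$ equivariantly \cite{Ill}, so that it becomes a finite $K$-CW complex. By additivity of the transfer \cite[IV.2]{LMS},
\[
\alpha^*X=\sum_\sigma(-1)^{\dim\sigma}[K_\sigma,\phi_\sigma].
\]
Here the sum is over the orbits of cells, $K_\sigma$ is the stabilizer of $\sigma$, and $\phi_\sigma$ is its type. So the coefficient of $[K,\phi]$ is the Euler characteristic of the part of $(X/H)^K$ of type $\phi$. That part is $X^{\alpha,\phi}/C_H(\phi)$.
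\end{proof}

Let $i_H\in\{BT,BH\}$ be induced by the inclusion. Let $\tau_H\in\{BH,BT\}$ be the transfer, that is, the map defined by $H$ as an $(H,\bT)$-manifold. In this notation,
\[
{}_Sf_T=i_G\,f\,\tau_H\qquad\text{and}\qquad{}_TH_T=i_H\tau_H.
\]
For $\phi\colon K\to T$, abbreviate
\[
\chi_H(\phi)=\chi\bigl((H/\bT)^\phi\bigr).
\]
This number is congruent to $\chi(H/\bT)$ modulo $p$, so it is a unit in $\Z_p$. It depends only on $\phi^{\cF_H}$, which is the fibre of $\Rep(K,T)\to\Rep(K,H)$ through $\phi$.

The next lemma connects the algebraic weights with the Lie group.

\begin{lemma}\label{lem:euler}
For $\phi\colon K\to T$,
\[
\chi\bigl(C_H(\phi)/C_\bT(\phi)\bigr)=w(\phi)\,\chi_H(\phi).
\]
The mark $m_{\tau_H}(\alpha,\phi)$ is this number if $\alpha$ and $\phi$ are conjugate in $H$, and is zero otherwise.
\end{lemma}
\begin{proof}
Write $\varepsilon(\phi)$ for the left side. The space $H^{\alpha,\phi}$ is a coset of $C_H(\phi)$ if $\alpha$ and $\phi$ are conjugate in $H$, and is empty otherwise. So the second statement follows from Lemma \ref{lem:manifold}.

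By Lemma \ref{lem:approx}, $(H/\bT)^\phi$ is the disjoint union of the spaces $C_H(\psi)/C_\bT(\psi)$ for $\psi\in\phi^{\cF_H}$. Hence $\chi_H(\phi)=\sum_\psi\varepsilon(\psi)$, and it remains to show that $\varepsilon$ is a multiple of $d$ on $\phi^{\cF_H}$.

Let $\phi_0\in\phi^{\cF_H}$ have fully centralized image. By (II), there is a $g\in H$ with $c_g\circ\phi=\phi_0$ and ${}^gC_T(\phi)\le C_T(\phi_0)$. Taking closures and using Lemma \ref{lem:approx} gives ${}^gC_\bT(\phi)\le C_\bT(\phi_0)$. We obtain a fibre bundle
\[
C_\bT(\phi_0)/{}^gC_\bT(\phi)\longrightarrow C_H(\phi_0)/{}^gC_\bT(\phi)\longrightarrow C_H(\phi_0)/C_\bT(\phi_0).
\]
If the two centralizers in $T$ have the same rank, the fibre consists of $d(\phi)$ points. Otherwise it is a union of tori of positive dimension, and $d(\phi)=0$. In both cases $\varepsilon(\phi)=d(\phi)\,\varepsilon(\phi_0)$.
\end{proof}

\subsection{A formula for $p$-completion}

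\begin{lemma}\label{lem:unit}
The element $h={}_TH_T$ is a unit of $\AF(\cF_H,\cF_H)$. For $k\in\Z$, the mark of $h^k$ at $(\alpha,\phi)$ is $w(\phi)\chi_H(\phi)^k$ if $\phi\in\alpha^{\cF_H}$, and is zero otherwise.
\end{lemma}
\begin{proof}
For $k\ge1$ the marks come from Lemma \ref{lem:euler} and \eqref{eq:comp}, and they show that $h=\omega_Hh\,\omega_H$. Since $\chi_H(\phi)$ is a unit, the marks of $h^{(p-1)p^n-1}$ converge to $w(\phi)\chi_H(\phi)^{-1}$ on $\alpha^{\cF_H}$. So these powers converge, as in the finite case \cite{RSS}. By \eqref{eq:comp}, the product of their limit with $h$, in either order, is $\omega_H$.
\end{proof}

Define
\[
a_H=t\,i_H\colon\Sp B\cF_H\to\Sp BH.
\]

\begin{proposition}\label{prop:aH}
The map $a_H$ is an equivalence. It satisfies $r\,a_H=i_H$ and $a_H^{-1}\,t=\tau_H\,h^{-1}$.
\end{proposition}
\begin{proof}
Homomorphisms that are fused in $\cF_H$ are conjugate in $H$. Comparing marks gives $\omega_Hi_H=i_H$, which is the first identity.

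Now consider the two composites
\[
a_H(\tau_Hr)=t\,h\,r,\qquad(\tau_Hr)\,a_H=\tau_H\,i_H.
\]
The first is an equivalence by Lemma \ref{lem:unit}, with inverse $t\,h^{-1}r$. The second induces multiplication by $\chi(H/\bT)$ on $H^*(BH;\F_p)$ by \cite{BG}, so it is also an equivalence. Therefore $a_H$ is an equivalence, and
\[
a_H^{-1}t=\tau_H\,r\,t\,h^{-1}\,r\,t=\tau_Hh^{-1}.\qedhere
\]
\end{proof}

The equivalences $a_G$ and $a_H$ identify $\{BG,BH\}$ with $\AF(\cF_G,\cF_H)$. Explicitly, $f\in\{BG,BH\}$ corresponds to
\[
\widehat f=r\,a_G\,f\,a_H^{-1}\,t.
\]
The completion map of the introduction is $p$-completion followed by this identification. For finite groups it is the map studied in \cite{RSS}.

\begin{theorem}\label{thm:main}
Every $f\in\{BG,BH\}$ satisfies
\[
\widehat f={}_Sf_T\,({}_TH_T)^{-1},
\]
and for $\alpha\colon K\to S$ and $\phi\colon K\to T$ we have
\[
m_{\widehat f}(\alpha,\phi)=w(\phi)\,m_f(\alpha,\phi).
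\]
If $X$ is a closed smooth $(G,H)$-manifold with free $H$-action, then ${}_SX_T$ is the map defined by $X$ as an $(\bS,\bT)$-manifold, and
\[
m_{\widehat X}(\alpha,\phi)=\frac{\chi\bigl(X^{\alpha,\phi}/C_\bT(\phi)\bigr)}{\chi\bigl((H/\bT)^\phi\bigr)}.
\]
\end{theorem}
\begin{proof}
Proposition \ref{prop:aH} gives $\widehat f=i_Gf\tau_Hh^{-1}$, which is the first formula.

By \eqref{eq:comp} and Lemma \ref{lem:euler}, the marks of ${}_Sf_T$ are
\begin{equation}\label{eq:res}
m_f(\alpha,\phi)\,\chi\bigl(C_H(\phi)/C_\bT(\phi)\bigr)=m_f(\alpha,\phi)\,w(\phi)\,\chi_H(\phi).
\end{equation}
Both $m_f(\alpha,-)$ and $\chi_H$ are constant on $\phi^{\cF_H}$, and $w$ sums to $1$ there. By Lemma \ref{lem:unit}, composing with $h^{-1}$ therefore divides these marks by $\chi_H(\phi)$. This gives the second formula.

For a manifold $X$, the projection $X^{\alpha,\phi}/C_\bT(\phi)\to X^{\alpha,\phi}/C_H(\phi)$ is a bundle with fibre $C_H(\phi)/C_\bT(\phi)$. By Lemma \ref{lem:manifold}, the number \eqref{eq:res} is thus $\chi(X^{\alpha,\phi}/C_\bT(\phi))$. This is the mark of $X$ as an $(\bS,\bT)$-manifold, and dividing by $\chi_H(\phi)$ gives the last formula.
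\end{proof}

Substituting these marks into Lemma \ref{lem:mobius} expresses the coefficient of each transitive biset in $\widehat X|_P$ as an explicit finite sum.

\begin{example}
Let $p=2$ and $H=SO(3)$, so that $\bT=O(2)$ and $T=\Z/2^\infty\rtimes\langle s\rangle$. Let $z$ be the central involution of $T$, and put $C=\langle s\rangle$ and $W=\langle s,z\rangle$. Let $\sigma$ be an automorphism of $W$ of order $3$, and let $\gamma\colon C\to T$ send $s$ to $z$.

There are two classes of embeddings of $C$ in $T$, and they are fused. The centralizers of $\iota$ and $\gamma$ have ranks $0$ and $1$, so their weights are $0$ and $1$. There are three classes of embeddings of $W$, all fused and each of weight $\frac13$. For every other type of finite subgroup, fused embeddings are conjugate in $T$.

The table lists marks at $C$, on the classes $(\iota,\gamma)$, and at $W$, with the inclusion first.
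\[
\begin{array}{c|ccccc}
&[T,\id]&[W,\iota]&[W,\sigma]&[C,\iota]&[C,\gamma]\\\hline
C&(1,0)&(2,0)&(1,1)&(2,0)&(0,2)\\
W&(1,0,0)&(2,0,0)&(0,1,1)&(0,0,0)&(0,0,0)
\end{array}
\]
The last four elements have zero marks at all finite subgroups not conjugate to $C$ or $W$. The space $H/\bT$ is the projective plane. Its $K$-fixed set has Euler characteristic $3$ if $K$ is conjugate to $W$, and $1$ otherwise. Theorem \ref{thm:idem} and Lemma \ref{lem:unit} now give
\begin{align*}
\omega_H&=[T,\id]+\tfrac13\bigl([W,\sigma]-[W,\iota]+[C,\gamma]-[C,\iota]\bigr),\\
{}_TH_T&=[T,\id]+[W,\sigma]-[C,\iota],\\
({}_TH_T)^{-1}&=[T,\id]+\tfrac19\bigl([W,\sigma]-4[W,\iota]+4[C,\gamma]-[C,\iota]\bigr).
\end{align*}
\end{example}

\appendix
\section{Transfers and $p$-completion}\label{sec:transfers}

Let $G\le H$ be a closed subgroup, with $S\le T$. There are two natural transfers from $\cF_H$ to $\cF_G$. One is the completion $\widehat{{}_HH_G}$ of the Becker--Gottlieb transfer from $BH$ to $BG$. The other uses only the fusion systems:
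\[
\tr_{\mathrm{fus}}=\omega_H\,\tr_\iota\,\omega_G,\qquad\iota\colon S\to T.
\]
For finite groups, an example in the appendix of \cite{RSS} shows that the two can differ. We determine exactly when they do.

\begin{proposition}
We have
\[
\widehat{{}_HH_G}={}_TH_T\;\tr_{\mathrm{fus}}\;({}_SG_S)^{-1}.
\]
The two transfers are equal if and only if
\[
\chi\bigl((G/\bS)^P\bigr)=\chi\bigl((H/\bT)^P\bigr)
\]
for every finite $P\le S$ with $\chi(C_H(P)/C_G(P))\ne0$.
\end{proposition}
\begin{proof}
Let $\alpha\colon K\to T$ and $\phi\colon K\to S$. Both transfers have zero mark at $(\alpha,\phi)$ unless $\alpha$ and $\phi$ are conjugate in $H$, so assume that they are. Put $n=\chi(C_H(\phi)/C_G(\phi))$, and write $w_G$ and $w_H$ for the two weights. By Lemma \ref{lem:manifold} and Theorem \ref{thm:main}, the mark of $\widehat{{}_HH_G}$ is $n\,w_G(\phi)$.

Let $\beta\in\phi^{\cF_G}$. As in the proof of Lemma \ref{lem:euler}, $(C_T(\beta):C_S(\beta))$ is the Euler characteristic of $C_\bT(\beta)/C_\bS(\beta)$. By \eqref{eq:tr}, and Lemma \ref{lem:euler} for $H$ and then for $G$, the mark of $\omega_H\tr_\iota$ at $(\alpha,\beta)$ is
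\[
w_H(\beta)\,(C_T(\beta):C_S(\beta))=\frac{\chi\bigl(C_H(\beta)/C_\bS(\beta)\bigr)}{\chi_H(\phi)}=\frac{n\,w_G(\beta)\,\chi_G(\phi)}{\chi_H(\phi)}.
\]
Composing with $\omega_G$, we find that the mark of $\tr_{\mathrm{fus}}$ at $(\alpha,\phi)$ is
\[
n\,w_G(\phi)\,\frac{\chi_G(\phi)}{\chi_H(\phi)}.
\]
The formula now follows from Lemma \ref{lem:unit}. The criterion follows because each class $\phi^{\cF_G}$ contains an element of non-zero weight.
\end{proof}

For finite groups the number $n$ is never zero. In that case $p$-completion preserves the transfer along $G\le H$ exactly when $G/S$ and $H/T$ are isomorphic $S$-sets. In particular, the index of $G$ in $H$ must then be a power of $p$.

\end{document}
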